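\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cH}{{\cal H}}

\begin{document}
\title{Tree decay in constructive $\phi^4$ theory\\ from the Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Magnen and Rivasseau on the convergence, Borel summability and tree decay of the loop vertex expansion for $\phi^4_4$ in one slice. The decay of all connected functions comes from the norm bound that gives convergence, applied in a disk of one auxiliary complex variable.
\end{abstract}

\section{Introduction}

A construction of a weakly coupled field theory has two tasks. It must replace the divergent sum of Feynman graphs by a convergent expansion. It must also recover from this expansion the spatial decay which is evident on each Feynman graph, since the renormalization group depends on it.

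For bosons both tasks are traditionally carried out by a cluster expansion followed by a Mayer expansion \cite{GJ,Riv1}; see \cite{APS,Loh} for modern single scale accounts on a lattice. The loop vertex expansion \cite{Riv2,MR} reduces the first task to the fact that the resolvent of a self-adjoint operator is bounded off the real axis. The main theorem of \cite{MR}, Theorem 4.2 there, states that in the slice $j$ of the $\phi^4_4$ theory this expansion converges absolutely, is Borel summable uniformly in $j$, and obeys
\begin{equation}\label{decay}
|S^c(z_1,\dots,z_{2p})|\le (2p)!\,K^p\,|\lambda|^{p-1}M^{2pj}\,e^{-cM^jd(z_1,\dots,z_{2p})},
\end{equation}
where $d$ is the minimal length of a tree joining the external points.

A norm bound says nothing about distances, and the last factor in (\ref{decay}) takes up most of \cite{MR}. For $p=1$ each graph is doubled into a mirror graph. The class of mirror graphs is then enlarged until it is stable under a resolvent step and an integration by parts, and a Fredholm inequality is proved by induction over that class. The case $p\ge2$ is only outlined, as is an alternative large/small field expansion. Zhao \cite{Zh} avoids this induction for the two point function in one dimension, by means of the Feynman--Kac formula for the propagator without cutoff. We know of no later simplification for the slice propagator; the recent paper \cite{Riv3} quotes the theorem from \cite{MR}.

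In this paper we treat all $p$ at once, without generating any new graph. We deform each amplitude by a complex parameter $\zeta$, so that travelling a distance $r$ costs $\zeta^r$, except along the bonds where the intermediate field is large. The norm bound survives in a large disk, and the Schwarz lemma turns the order of the zero at $\zeta=0$ into decay. Wick's theorem and a geometric series then dispose of the large bonds. The result holds term by term, with the full power of $\lambda$ and with any prescribed rate $c$. Unlike the Fredholm argument, ours uses a grid of cubes. The grid enters only this estimate, not the expansion.

Several ingredients are borrowed. Section \ref{sec2} is the argument of \cite{MR}, proved again in the form we need, and Section \ref{sec3} supplies the remainder estimate indicated there. The distinction between large and small fields is classical, and is proposed for this problem in \cite[\S5.2]{MR}. Deducing decay from analyticity and a zero of high order goes back to \cite{PL,DIS}. Our deformation is a relative of the Combes--Thomas weights \cite{CT} and of complex decoupling parameters as in \cite{Bal}. Random metrics also govern the Green functions of \cite{AP}. What is new is their combination in Section \ref{sec4}. The only result of constructive theory that our estimates take for granted is the forest formula.

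\section{The pressure}\label{sec2}

Let $M>1$ and $m\ge0$. For a cube $\Lambda\subset\R^4$ the model is
\[
C_j(x,y)=\int_{M^{-2j}}^{M^{-2j+2}}e^{-\alpha m^2-(x-y)^2/4\alpha}\,\frac{d\alpha}{\alpha^2},
\qquad
Z_\Lambda=\int d\mu_{C_j}(\phi)\,e^{-\lambda\int_\Lambda\phi^4}.
\]
We fix any $c>0$. The letter $K$ denotes constants depending only on $M$ and $c$. The coupling lies in
\[
\Omega=\{{\rm Re}\,\lambda>0,\ |\lambda|<\lambda_0\},
\]
where $\lambda_0\le1$ is small in terms of these constants. All bounds are uniform in $\Lambda$, and the limit $\Lambda\to\R^4$ is taken in Subsection \ref{infvol}.

The substitution $\phi(x)\to M^j\phi(M^jx)$ turns the slice $j$ into the slice $0$, with the same $\lambda$ and with mass $M^{-j}m$. It produces all the powers of $M^j$ in our statements. Since no constant depends on the mass, \emph{we take $j=0$ in all proofs}.

Let $\cH=L^2(\R^4\times[1,M^2],du\,d\alpha)$, with the bilinear form $(f,f')=\int ff'$. A Gaussian integration gives $C_0(x,y)=(D_x,D_y)$, where
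\[
D_x(u,\alpha)=\pi^{-1}\alpha^{-2}e^{-\alpha m^2/2}\,e^{-(x-u)^2/2\alpha}.
\]
Let $\Pi_x$ be the rank one operator $D_x\otimes D_x$, and put $H(f)=\int f(x)\Pi_x\,dx$. The intermediate field $\sigma$ is real white noise, and $H=H(\sigma1_\Lambda)$ is a real symmetric Gaussian operator with finite Hilbert--Schmidt norm $\|H\|_2$. Put $g=\sqrt{8\lambda}$. Since $|\arg g|<\pi/4$,
\begin{equation}\label{res}
\|(1+igX)^{-1}\|\le\sqrt2\qquad\text{for every self-adjoint }X.
\end{equation}
With $U=(1+igH)^{-1}$, the \emph{loop vertex} and the \emph{resolvent} are\footnote{These are the objects of \cite{MR}, because $D_x\mapsto C_0^{1/2}(x,\cdot)$ preserves scalar products. The factor $8$ in $g^2$, which only rescales $\lambda$, is omitted there.}
\[
V=-\tfrac12\Tr\log(1+igH),\qquad C(\sigma;x,y)=(D_x,UD_y).
\]
Their derivatives at $x\in\Lambda$ are
\begin{equation}\label{rules}
\frac{\delta V}{\delta\sigma(x)}=-\frac{ig}2\,C(\sigma;x,x),\qquad
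\frac{\delta C(\sigma;y,z)}{\delta\sigma(x)}=-ig\,C(\sigma;y,x)\,C(\sigma;x,z).
\end{equation}
Differentiating in $\lambda$ and integrating by parts once gives
\begin{equation}\label{one}
\E V=-2\int_0^\lambda d\lambda'\int_\Lambda dx\;\E\,C(\sigma;x,x)^2\big|_{\lambda'} .
\end{equation}
In the series below $V$ enters only through (\ref{rules}) and (\ref{one}), which may be taken as definitions.

Let $T$ be a tree on $\{1,\dots,N\}$, with a parameter $w_\ell\in[0,1]$ on each line. Let $w_{vv'}$ be the least parameter on the path from $v$ to $v'$, and $w_{vv}=1$. We use the forest formula \cite{BK,AR} in the following form. The matrix $(w_{vv'})$ is positive semidefinite, so there are jointly Gaussian white noises $\sigma_1,\dots,\sigma_N$ with covariance $w_{vv'}\delta(x-y)$. Write $\E_w$ for their expectation, and set
\[
I_T(F_1,\dots,F_N)=\int dw\;\E_w\Big[\prod_{\ell=vv'\in T}\int_\Lambda dx_\ell\,
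\frac{\delta^2}{\delta\sigma_v(x_\ell)\,\delta\sigma_{v'}(x_\ell)}\Big]\prod_vF_v(\sigma_v).
\]
\emph{If the $F_v$ are smooth functions of finitely many variables $\int_\Lambda\sigma f$, polynomially bounded together with their derivatives, then their joint cumulant is $\sum_TI_T(F_1,\dots,F_N)$.}

\begin{theorem}\label{th21}
For $\lambda\in\Omega$,
\begin{equation}\label{press}
\log Z_\Lambda=\sum_{n\ge1}\frac1{n!}\sum_TI_T(V,\dots,V),
\end{equation}
where $T$ runs over the trees on $n$ vertices. The series converges absolutely and is bounded by $K|\lambda|M^{4j}|\Lambda|$.
\end{theorem}

\noindent{\bf Proof}\
With Section \ref{sec4} in view, we allow $T$ to have $N=n+p$ vertices. Of these, $n$ are loop vertices and $p\ge0$ are resolvents, whose arguments form a pairing of external points $z_1,\dots,z_{2p}$. The term (\ref{one}) is set aside.

By (\ref{rules}), $k$ derivatives turn a loop vertex into a sum of $(k-1)!$ closed chains of kernels $C(\sigma_v;\cdot,\cdot)$, and a resolvent into a sum of $k!$ open chains. We call these kernels \emph{propagators}. A choice of the pairing, of $T$, and of one chain per vertex is a \emph{graph} $G$. Its $L=2(N-1)+p\le3N$ propagators connect all the points $x_\ell$ and $z_i$. Its \emph{amplitude} $A_G$ is the product of the propagators, integrated over all $x_\ell\in\Lambda$. The terms with $N$ vertices, with their factor $1/n!$, add up to
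\begin{equation}\label{graphs}
(-8\lambda)^{N-1}\sum_Gc_G\int dw\;\E_wA_G,\qquad c_G=\frac1{2^nn!},\qquad\sum_Gc_G\le(2p)!\,16^N.
\end{equation}
To check the last bound for $N\ge2$, recall that $(N-2)!/\prod(k_v-1)!$ trees have given degrees $k_v$. There are at most $4^N$ degree sequences, and $\prod k_v\le2^N$. Thus $\sum_T\prod k_v!\le8^NN!$, which also holds for $N=1$. Finally there are at most $(2p)!/p!$ pairings, and $N!\le2^Nn!\,p!$.

We state the norm bound for arbitrary operators, because it will be used three times.

\begin{lemma}\label{key}
Let $f_x\in\cH$ satisfy $|f_x(u,\alpha)|\le Be^{-|x-u|}$. Replace the $i$-th propagator of $G$ by $(f_x,U_if_y)$, where the $U_i$ are bounded operators. Then
\[
|A_G|\le K^N\prod_{i=1}^L\|U_i\|,
\]
with an extra factor $|\Lambda|$ if $p=0$. Here $K$ depends only on $B$ and $M$.
\end{lemma}

Indeed $\|f_x\|\le K$. By Young's inequality the operator $\widehat W=\int_\Lambda W(x)f_x\otimes f_x\,dx$ has norm at most $K\|W\|_\infty$. Hence a chain with bounded functions inserted at its inner points satisfies
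\begin{equation}\label{chain}
\big|(f_x,U_0\widehat W_1U_1\cdots\widehat W_kU_kf_y)\big|\le K^{k+1}\prod\|U_i\|\prod\|W_i\|_\infty .
\end{equation}
Root $T$ at a resolvent if $p\ge1$, and at a line if $p=0$. Integrate from the leaves. Once its descendants are integrated, a vertex becomes a function $W(x)$ of the position of its line towards the root. This function is a chain from $x$ to $x$, or a product of two chains from $x$ to external points, so (\ref{chain}) bounds $\|W\|_\infty$. At the root there remains one chain, or an integral $\int_\Lambda WW'$. Each propagator has cost one factor $K$, which proves the lemma.

\medskip
Take $f_x=D_x$ and use (\ref{res}). For $p=0$ the expression (\ref{graphs}) is at most $K^N|\lambda|^{N-1}|\Lambda|$, and (\ref{one}) is at most $K|\lambda||\Lambda|$. This gives the convergence and the bound, and the sum is analytic in $\Omega$.

To show that its exponential is $Z_\Lambda$ we may therefore assume $\lambda>0$. Let $[x]\in\Z^4$ be the integer part of $x$, and replace $D_x$ by $D_{\varepsilon[x/\varepsilon]}$ with $\varepsilon\le1$. Our bounds are uniform in $\varepsilon$. Now $H$ has finite rank and depends on finitely many Gaussian variables, in which $V$ grows at most linearly. Writing $e^{-\lambda\int_\Lambda\phi^4}=\E\,e^{-\frac{ig}2\int_\Lambda\sigma\phi^2}$ and integrating over $\phi$ gives $Z_\Lambda=\E e^V$. The entire function $\E e^{tV}$ equals the exponential of its cumulant series near $t=0$. By the forest formula and our bounds that series converges absolutely for $|t|\le1$, so the equality holds at $t=1$.

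Finally let $\varepsilon\to0$. Then $\int_\Lambda\phi^4$ and $H$ converge in probability, the latter in Hilbert--Schmidt norm. Both sides converge by dominated convergence.
\qed

\section{Borel summability, uniformly in the slice}\label{sec3}

\noindent{\bf Definition}\ {\it
Functions $F_j$ are Borel summable uniformly in $j$ if they are analytic in a common disk $\{{\rm Re}\,\lambda^{-1}>1/R\}$ and satisfy there, for all $r$,
\begin{equation}\label{rem}
\Big|F_j(\lambda)-\sum_{k<r}a_{j,k}\lambda^k\Big|\le A_j\,\rho^r\,r!\,|\lambda|^r,
\end{equation}
with $\rho$ independent of $j$.}

\medskip
This is the definition of \cite{MR}. By the Nevanlinna--Sokal theorem \cite{Sok}, it implies that each $F_j$ is the Borel sum of $\sum_ka_{j,k}\lambda^k$.

\begin{theorem}\label{th31}
The pressure $|\Lambda|^{-1}\log Z_\Lambda$ is Borel summable uniformly in $j$ and $\Lambda$. So is the sum over $N$ of (\ref{graphs}), for each $p\ge1$.
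\end{theorem}

\noindent{\bf Proof}\
A derivative in $\lambda$ adds a line which closes a loop on the tree. The next lemma integrates its position using norms only.

\begin{lemma}\label{loop}
Every bounded bilinear form $b$ on the bounded operators of $\cH$ satisfies $|\int_\Lambda b(\Pi_x,\Pi_x)\,dx|\le K\|b\|$.
\end{lemma}

Let $e_k(x)=e^{ik\cdot x}$ and $\gamma(x)=e^{-\eta x^2}$, with $0<\eta\le1$ so small that $\gamma\ge1/2$ on $\Lambda$. Fourier inversion for the Schwartz function $x\mapsto\gamma(x)\Pi_x$ gives
\[
\int_\Lambda b(\Pi_x,\Pi_x)\,dx=\int\frac{dk}{(2\pi)^4}\;b\big(H(1_\Lambda\gamma^{-1}e_k),H(\gamma e_{-k})\big).
\]
The first argument has norm at most $K$. Each entry of the kernel of $\gamma(x)\Pi_x$ is a positive multiple of a Gaussian $e^{-\beta(x-x_0)^2}$ with $\beta\le2$. So the kernel of $H(\gamma e_{-k})$ is bounded in modulus by $e^{-k^2/8}$ times that of $H(\gamma)$. The second argument thus has norm at most $Ke^{-k^2/8}$, which proves the lemma.

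\medskip
Fix $G$ and $w$, and omit the factor $|\Lambda|$ when $p=0$. Let $H_v$ and $U_v$ be built from $\sigma_v$. Gaussian integration by parts gives
\[
\frac{d^r}{d\lambda^r}\,\E_wA_G=\E_w\Big(4\sum_{v,v'}w_{vv'}\int_\Lambda dx\;\partial_{v,x}\partial_{v',x}\Big)^rA_G ,
\]
where $\partial_{v,x}$ differentiates with respect to $gH_v$ in the direction $\Pi_x$. It replaces one factor $U_v$ by $-iU_v\Pi_xU_v$. We obtain
\[
L(L+1)\cdots(L+2r-1)\le2^{L+2r}(2r)!
\]
terms. By Lemma \ref{key}, each is a $2r$-linear form of norm at most $K^{N+r}$ in the inserted operators. Applying Lemma \ref{loop} $r$ times, we bound the $r$-th derivative of $\E_wA_G$ by $K^{N+r}r!^2$. By the Leibniz rule,
\[
\Big|\frac{d^r}{d\lambda^r}\big(\lambda^{N-1}\E_wA_G\big)\Big|\le K^N\lambda_0^{N-1}\,(K/\lambda_0)^r\,r!^2\qquad\text{in }\Omega .
\]
This is summable against the weights in (\ref{graphs}). The term (\ref{one}) is covered too, since its derivative is $-2\E_wA_G$ for the two-vertex vacuum graph at $w=1$. Hence each function $F$ in the theorem satisfies
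\begin{equation}\label{gevrey}
|F^{(r)}(\lambda)|\le A\,\rho^r\,r!^2\quad\text{in }\Omega,\qquad\rho=K/\lambda_0,
\end{equation}
with $A$ independent of $\Lambda$. As $\Omega$ is convex, all derivatives extend continuously to $0$. Taylor's formula on $[0,\lambda]$ gives (\ref{rem}) with $R=\lambda_0$.
\qed

\section{Connected functions and tree decay}\label{sec4}

Let $Z_\Lambda(J)$ be the partition function with the extra factor $e^{\sum_iJ_i\phi(z_i)}$. The connected function $S^c(z_1,\dots,z_{2p})$ is $\partial_{J_1}\cdots\partial_{J_{2p}}\log Z_\Lambda(J)$ at $J=0$.

\begin{theorem}\label{th41}
For $\lambda\in\Omega$ and $p\ge1$,
\begin{equation}\label{ext}
S^c(z_1,\dots,z_{2p})=\sum_\pi\sum_{n\ge0}\frac1{n!}\sum_TI_T(V,\dots,V,C_{\pi_1},\dots,C_{\pi_p}).
\end{equation}
Here $\pi=\{\pi_1,\dots,\pi_p\}$ runs over the pairings of $\{1,\dots,2p\}$, $C_{\{i,k\}}=C(\sigma;z_i,z_k)$, and $T$ runs over the trees on $n+p$ vertices.
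\end{theorem}

\noindent{\bf Proof}\
The source adds $\frac12\sum_{i,k}J_iJ_kC(\sigma;z_i,z_k)$ to $V$. By (\ref{graphs}) and Lemma \ref{key}, the terms of degree $2q\ge2$ in $J$ of the new tree series have total modulus at most $K^q|\lambda|^{q-1}(\sum|J_i|)^{2q}$. So the series converges absolutely for small $J$, and the end of the proof of Theorem \ref{th21} identifies it with $\log Z_\Lambda(J)$. Its coefficient of $J_1\cdots J_{2p}$ is (\ref{ext}).
\qed

\begin{theorem}\label{th42}
For every $c>0$ there are $\lambda_0$ and $K$, depending only on $M$ and $c$, such that the following holds for all $p\ge1$, $j$ and $\Lambda$. The series (\ref{ext}) converges absolutely in $\Omega$, its sum is Borel summable uniformly in $j$, and it satisfies the tree decay bound (\ref{decay}).
\end{theorem}

Borel summability is contained in Theorem \ref{th31}. The rest follows by inserting the next estimate into (\ref{graphs}) and summing a geometric series over $N\ge p$.

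\begin{lemma}\label{main}
For every graph $G$ with $p\ge1$, every $w$ and every $\lambda\in\Omega$,
\[
\E_w|A_G|\le K^Ne^{-c\,d(z_1,\dots,z_{2p})}.
\]
\end{lemma}

We now prove this lemma. A \emph{bond} is any pair $e=\{a,b\}$ of distinct sites of $\Z^4$, and its length $|e|=|a-b|_1$ is a positive integer. A \emph{walk} may step along any bond. Let $P_a$ be the projection of $\cH$ onto the functions supported where $[u]=a$. Fix $Q\ge e^{4c}$ so large that
\begin{equation}\label{Q}
\sum_{a\ne0}Q^{-|a|_1/2}\le\tfrac18 .
\end{equation}
The bond $e=\{a,b\}$ is \emph{small} for the vertex $v$ if
\[
|g|\,\|P_aH_vP_b\|_2\le Q^{-2|e|},
\]
and \emph{large} otherwise. Its \emph{cost} $\kappa_v(e)$ is $|e|$ if it is small, and $0$ if it is large. Let $\rho_v(a,b)$ be the least total cost of a walk from $a$ to $b$, so that $\rho_v(a,b)\le|a-b|_1$. The cost of the graph is the integer
\begin{equation}\label{tau}
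\tau=\min_{(x_\ell)}\ \sum_{C(\sigma_v;x,y)\ {\rm in}\ G}\rho_v([x],[y]).
\end{equation}

\begin{lemma}\label{schwarz}
For every value of the fields, $|A_G|\le K^NQ^{-\tau}$.
\end{lemma}

\noindent{\bf Proof}\
For $|\zeta|\le Q$ define
\[
H_v(\zeta)=\sum_{a,b}\zeta^{\kappa_v(\{a,b\})}P_aH_vP_b,\qquad
D_x(\zeta)=\sum_a\zeta^{|a-[x]|_1}P_aD_x,
\]
where the diagonal blocks of $H_v$ have exponent $0$. Let $A_G(\zeta)$ be the amplitude with the propagators
\begin{equation}\label{def}
\big(D_x(\zeta),(1+igH_v(\zeta))^{-1}D_y(\zeta)\big).
\end{equation}
Thus $A_G(1)=A_G$.

The operator $H_v(0)$ consists of the diagonal blocks and those of the large bonds. It is self-adjoint, so $U^0=(1+igH_v(0))^{-1}$ has norm at most $\sqrt2$. The difference $Y=g(H_v(\zeta)-H_v(0))$ contains only small bonds, and its blocks have norm at most $Q^{-|e|}$. By Schur's test and (\ref{Q}), $\|Y\|\le1/8$. Therefore
\begin{equation}\label{neu}
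(1+igH_v(\zeta))^{-1}=\sum_{k\ge0}U^0(-iYU^0)^k
\end{equation}
is analytic in $\zeta$, with norm at most $2$. Since $D_x$ is Gaussian, $|D_x(\zeta)(u,\alpha)|\le Ke^{-|x-u|}$. Lemma \ref{key} now shows that the analytic function $A_G(\zeta)$ is bounded by $K^N$ in the disk $|\zeta|\le Q$.

Next, $H_v(0)$ is block diagonal with respect to the clusters of large bonds, hence so is $U^0$. In other words $U^0$ only joins sites at $\rho_v$-distance zero. Every other move from $a$ to $b$ in (\ref{def}) and (\ref{neu}), through $Y$ or through $D(\zeta)$, carries the factor $\zeta^{|a-b|_1}$. By the triangle inequality, (\ref{def}) vanishes at $\zeta=0$ to order at least $\rho_v([x],[y])$. So $A_G(\zeta)$ vanishes to order at least $\tau$, and the Schwarz lemma gives $|A_G(1)|\le K^NQ^{-\tau}$.
\qed

\medskip
It remains to average $Q^{-\tau}$. The large bonds turn out to be harmless, provided no bond is used twice.

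\begin{lemma}\label{wick}
Let $\cal B$ be a finite set of bonds, and let a vertex $v(e)$ be given for each $e\in\cal B$. Then
\[
\E_w\prod_{e\in\cal B}Q^{-\kappa_{v(e)}(e)}\le\prod_{e\in\cal B}2Q^{-|e|}.
\]
\end{lemma}

\noindent{\bf Proof}\
For $e=\{a,b\}$ put $X_e=Q^{5|e|/2}P_aH_{v(e)}P_b$. Whether $e$ is small or large,
\begin{equation}\label{cheb}
Q^{-\kappa_{v(e)}(e)}\le Q^{-|e|}\big(1+|g|^2\|X_e\|_2^2\big).
\end{equation}
The operator $X_e$ is the integral of $\sigma_{v(e)}(x)$ against a rank one operator of norm
\[
m_e(x)=Q^{5|e|/2}\|P_aD_x\|\,\|P_bD_x\|\le K\,2^{-|a-[x]|_1-|b-[x]|_1}.
\]
Here we used $|e|\le|a-[x]|_1+|b-[x]|_1$ and the Gaussian decay of $D_x$. Hence $\sum_{e'}\int m_em_{e'}\le K$, where $e'$ runs over all bonds.

For ${\cal B}'\subset\cal B$, compute $\E_w\prod_{e\in{\cal B}'}\|X_e\|_2^2$ by Wick's theorem. Each bond carries two fields. As $|w_{vv'}|\le1$, a pairing is bounded by the product of $\int m_em_{e'}$ over its pairs. We sum over the partner of the first field, then over that of the first remaining field, and so on. The result is at most $(2K)^{|{\cal B}'|}$. Expanding the product of the bounds (\ref{cheb}), we get $\prod_eQ^{-|e|}(1+2K|g|^2)$. This suffices for small $\lambda_0$.
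\qed

\medskip
\noindent{\bf End of the proof of Lemma \ref{main}}\
Since $G$ is connected, it has a closed tour which runs through each propagator exactly twice. Fix such a tour, and number the external points so that it meets them in the order $z_{2p},\dots,z_1$. Label by $1,\dots,L_i$ the successive propagators met from $z_i$ to $z_{i-1}$. Then $\sum_iL_i\le2L$.

A \emph{system} $\omega$ is a family of possibly empty walks $\omega_2,\dots,\omega_{2p}$ such that
\begin{itemize}
\item $\omega_i$ starts at $[z_i]$, and its steps carry nondecreasing labels in $\{1,\dots,L_i\}$;
\item no bond occurs twice in $\omega$;
\item the union of the walks is connected and contains $[z_1]$.
\end{itemize}
The label of a step $e$ names a propagator, hence a vertex $v(e)$. The set of systems does not depend on the fields.

For any fields, some system has $\sum_{e\in\omega}\kappa_{v(e)}(e)\le\tau$. To see this, choose optimal positions in (\ref{tau}) and an optimal walk for each propagator. For $i=2,\dots,2p$ in turn, concatenate these walks along the tour from $[z_i]$ to $[z_{i-1}]$ and erase the loops. Stop at the first site which is $[z_1]$ or lies on an earlier $\omega_k$; this happens at $[z_{i-1}]$ at the latest. The result is a system. Its bonds are distinct, so each step of each optimal walk is retained at most once, and its cost is at most $\tau$.

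Lemma \ref{wick} therefore gives
\[
\E_wQ^{-\tau}\le\sum_\omega\E_w\prod_{e\in\omega}Q^{-\kappa_{v(e)}(e)}\le\sum_\omega\prod_{e\in\omega}2Q^{-|e|}.
\]
Let $s=\sum_{e\in\omega}|e|$. Going around the union of the walks yields a polygonal path with vertices $[z_i]$ and length at most $2s$. Moving each $[z_i]$ to $z_i$ lengthens each side by at most $2$. So $d=d(z_1,\dots,z_{2p})\le2s+4p$, and $Q^{-s/2}\le Q^pe^{-cd}$.

We extract this factor and sum freely over the walks. A walk $\omega_i$ with $k$ steps has at most $2^{k+L_i}$ nondecreasing labellings. By (\ref{Q}),
\[
\E_wQ^{-\tau}\le Q^pe^{-cd}\,4^L\bigg[\sum_{k\ge0}\Big(4\sum_{a\ne0}Q^{-|a|_1/2}\Big)^k\bigg]^{2p-1}
\le(4Q)^p\,4^L\,e^{-cd}.
\]
Since $p\le N$ and $L\le3N$, this bound and Lemma \ref{schwarz} prove Lemma \ref{main}, and with it Theorem \ref{th42}.
\qed

\section{Complements}

\subsection{Infinite volume}\label{infvol}

\begin{theorem}
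As the cube $\Lambda$ tends to $\R^4$, each term of (\ref{ext}) converges to the same expression on $\R^4$. Each term of (\ref{press}), divided by $|\Lambda|$, converges to the same expression on $\R^4$ with one position fixed at the origin. Theorems \ref{th21}, \ref{th31}, \ref{th41} and \ref{th42} hold for the limiting pressure and connected functions.
\end{theorem}

\noindent{\bf Proof}\
For $\Lambda\subset\Lambda'$ we have $U_{\Lambda'}-U_\Lambda=-igU_{\Lambda'}H(\sigma1_{\Lambda'\setminus\Lambda})U_\Lambda$, and the noise in $\Lambda'\setminus\Lambda$ is independent of $U_\Lambda$. Use (\ref{res}), the bound $|C_\Lambda(\sigma;x,y)|\le K$, and Lemma \ref{main} with $N=p=1$:
\[
\E\|(U_{\Lambda'}-U_\Lambda)D_y\|^2\le K\int_{\Lambda'\setminus\Lambda}\E|C_\Lambda(\sigma;x,y)|^2dx
\le K\int_{\R^4\setminus\Lambda}e^{-c|x-y|}dx .
\]
So $U_\Lambda D_y$ converges in mean square. The $U_\Lambda$ are uniformly bounded, and equal the identity on the vectors orthogonal to all $D_y$. Hence any sequence of cubes tending to $\R^4$ has a subsequence along which $U_\Lambda$ almost surely converges strongly. The limit does not depend on the sequence, and it defines the resolvent on $\R^4$.

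If functions $W_\Lambda$ converge pointwise and boundedly, then $H(1_\Lambda W_\Lambda)$ converges strongly. By induction from the leaves, every chain in the proof of Lemma \ref{key} therefore converges pointwise and boundedly. For $p\ge1$ this gives the convergence of $\int dw\,\E_wA_G$.

For $p=0$, and for the term (\ref{one}), fix the root position at $x$. By translation invariance this amounts to fixing it at $0$ in the cube $\Lambda-x$. The expectation is bounded and converges as the distance from $x$ to the complement of $\Lambda$ tends to infinity. Its average over $x\in\Lambda$ has the same limit.

All our bounds are uniform in $\Lambda$, so the sums converge and satisfy the same bounds. Vitali's theorem carries analyticity and (\ref{gevrey}) to the limit, and (\ref{rem}) follows as before.
\qed

\subsection{What the decay proof uses}

The proof of Lemma \ref{main} uses the interpolated measure only through $|w_{vv'}|\le1$. It uses the propagator only through a factorization $(D_x,D_y)$ in which $D_x(u,\alpha)$ is real and decays faster than any exponential of $|x-u|$. The lemma therefore holds for any such covariance. Smoothness was needed only in Lemma \ref{loop} and in the approximation $\varepsilon\to0$, and translation invariance only for the limit of the pressure.

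\end{document}
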